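\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cS{\mathcal S}
\newcommand\cI{\mathcal I}
\newcommand\cW{\mathcal W}
\newcommand\cV{\mathcal V}
\newcommand\cC{\mathcal C}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\DeclareMathOperator\Asc{Asc}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\hd{HD}
\DeclareMathOperator\arm{arm}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\col{col}
\DeclareMathOperator\odd{odd}
\DeclareMathOperator\fp{fp}
\DeclareMathOperator\sh{sh}

\title{Descent sets on $k\dots21$-avoiding involutions and\\ hook decompositions of plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a hook decomposition for column-strict plane partitions. For all $k\ge3$ and all $n$, we give a bijection from the involutions in $\cS_n$ that avoid $k\dots21$ to the column-strict plane partitions with at most $k-2$ rows that satisfy a box condition. It sends the descent set to the hook decomposition, and so the major index to the sum of the entries. The case $k=3$ is a theorem of Barnabei, Bonetti, Elizalde and Silimbani. We also give versions that record the Robinson-Schensted shape and the number of fixed points, and we find the exact value of $n$ at which the number of these involutions with a given descent set stabilizes.
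\end{abstract}

\section{Introduction}

Simion and Schmidt~\cite{SS} showed that there are $\binom{n}{\lfloor n/2\rfloor}$ involutions of length $n$ avoiding $321$. Barnabei, Bonetti, Elizalde and Silimbani~\cite[Theorem~3.4]{BBES} refined this count by means of a bijection from these involutions to the partitions inside a $\lfloor n/2\rfloor\times\lceil n/2\rceil$ box, under which the descents become the lengths of the diagonal hooks. It follows that the major index is distributed according to the central $q$-binomial coefficient.

This result has since been developed in several directions. The same authors~\cite{BBES2} passed to arbitrary rectangles in order to record the number of fixed points. Dahlberg~\cite{Dahl} obtained the $q$-binomial formulas independently, within a study of all the patterns of length $3$. Biagioli, Jouhet and Nadeau~\cite{BJN} found the distribution of the major index on fully commutative involutions of types $B$ and $D$. Recent work on involutions avoiding patterns of length $4$ includes~\cite{BCS,Cas}. For the pattern $k\dots21$, an argument of Stanley given in~\cite[Section~6]{BBES} expresses the distribution of the major index through Schur functions, but it gives neither a bijection nor the descent set. As far as we know, the theorem on hooks has had no counterpart for any $k\ge4$.

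Here we extend it to every $k$. Partitions are replaced by column-strict plane partitions with at most $k-2$ rows, and the main new ingredient is a rule for removing a hook from such an array. The rule depends neither on $n$ nor on $k$. Our main result states that the sizes of the successive hooks, on the plane partitions satisfying a box condition, are distributed as the descent sets of the $k\dots21$-avoiding involutions of length $n$. The box condition bounds the number of columns and a statistic that generalizes the largest part. Plane partitions with one row give back the theorem of~\cite{BBES} and its refinement in~\cite{BBES2}.

The proof goes through words, which take the place of the lattice paths in~\cite{BBES}. Its first half is a form of Pieri's rule. Its second half generalizes the bijection between hooks and peaks in~\cite[Lemma~3.5]{BBES}, which is closely related to Foata's transformation on binary words, as studied by Sagan and Savage~\cite{SagSav} and by Corteel, Elizalde and Savage~\cite{CES}. Our words are shuffles, and the distribution of the descent number and the major index on shuffles is known by work of Stanley~\cite{Sta72} and of Garsia and Gessel~\cite{GG}, with bijective proofs in~\cite{Gou,Nov,JZ}. What we add is a way to read the whole descent set from a plane partition. Our hooks also have an analogue in the Frobenius symbols of overpartitions of Corteel and Lovejoy~\cite{CL}, which Corteel and Mallet~\cite{CM} related to peaks of paths.

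Section~\ref{sec:words} contains the background on words and the first half of the bijection. In Section~\ref{sec:main} we define the hook decomposition and prove the main theorem. We then give a second bijection, which records fixed points and whose image, for even $k$, has a simpler description. Section~\ref{sec:consequences} treats increasing patterns and large $n$, and Section~\ref{sec:perms} treats permutations that need not be involutions.

\section{Lattice words}\label{sec:words}

Our words are over the alphabet $1<2<3<\dots<\infty$. The \emph{finite part} of a word is obtained by deleting the letters $\infty$. A \emph{lattice word} is a word in finite letters in which every prefix contains at least as many letters $j$ as letters $j+1$, for all $j$. Its \emph{content} is the partition whose $j$-th part is the number of letters $j$. Let $\cW(\mu,b)$ be the set of words that have $b$ letters $\infty$ and whose finite part is a lattice word of content $\mu$. If $\mu$ has one part, reading $1$ as a north step and $\infty$ as an east step turns these words into lattice paths in a rectangle.

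For a word $u$, let $\Asc(u)=\{i:u_i<u_{i+1}\}$, and let $L_j(u)$ be the greatest length of a weakly decreasing subsequence of $u$ whose letters are all at least $j$. Young diagrams are drawn in English notation. We write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$, that is, if $\lambda/\mu$ is a horizontal strip. For a standard Young tableau $Q$, the set $\Des(Q)$ consists of those $i$ for which $i+1$ lies in a lower row than $i$.

We apply row insertion to words with respect to the \emph{reversed} order of the alphabet. The insertion tableau $P(u)$ is then a \emph{reverse tableau}, meaning that its rows decrease weakly and its columns decrease strictly. The \emph{reading word} of such a tableau lists its rows from bottom to top, each one from left to right. With these conventions, the standard properties of insertion (see~\cite[Chapters~2--5]{Ful} and~\cite[Section~7.23]{EC2}) read as follows.
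\begin{enumerate}
\item[(R1)] The map $u\mapsto(P(u),Q(u))$ is a bijection from words to pairs consisting of a reverse tableau and a standard Young tableau of the same shape, and $\Asc(u)=\Des(Q(u))$.
\item[(R2)] The number of columns of $P(u)$ is $L_1(u)$. Its number of rows is the greatest length of a strictly increasing subsequence of $u$.
\item[(R3)] Two words are Knuth equivalent if and only if they have the same insertion tableau, and $u$ is equivalent to the reading word of $P(u)$. Equivalent words remain equivalent when restricted to an interval of the alphabet. A word equivalent to a lattice word is a lattice word.
\end{enumerate}

The first assertion of the next lemma is a form of Pieri's rule. We include a proof because we also need Equation~\eqref{eq:L}.

\begin{lemma}\label{lem:pieri}
Let $n=|\mu|+b$. The map $u\mapsto Q(u)$ is a bijection from $\cW(\mu,b)$ to the set of standard Young tableaux with $n$ cells whose shape $\lambda$ satisfies $\mu\prec\lambda$. Moreover, for all $j\ge1$,
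\begin{equation}\label{eq:L}
L_j(u)=b+\sum_{i\ge j}(\mu_i-\lambda_{i+1}).
\end{equation}
\end{lemma}

\begin{proof}
Call a reverse tableau \emph{admissible} if its reading word lies in $\cW(\mu,b)$. By (R3), we have $u\in\cW(\mu,b)$ if and only if $P(u)$ is admissible. By (R1), the first assertion will follow if we show that there is exactly one admissible tableau of shape $\lambda\vdash n$ when $\mu\prec\lambda$, and none otherwise.

Let $P$ be admissible of shape $\lambda$. The letter $\infty$ can occur only in its first row. We claim that, below the first row, each column reads $1,2,3,\dots$ from the bottom up. If not, take the first cell in reading order where this fails. If there are $c$ cells beneath it, its entry $e$ satisfies $e\ge c+2$. In each column, the cells read earlier form a bottom segment filled with $1,2,\dots,h$ for some $h\ge0$. In the columns to the left of our cell we have $h\ge e$, because rows decrease weakly. In the other columns we have $h\le c\le e-2$. Thus $e-1$ and $e$ have been read equally often, and reading our cell violates the lattice condition. This proves the claim.

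Consequently $j$ occurs $\lambda_{j+1}$ times below the first row. The first row must then consist of $b$ letters $\infty$ and $\mu_j-\lambda_{j+1}$ letters $j$ for each $j$, in weakly decreasing order. So $P$ is determined by $\lambda$, and $\mu_j\ge\lambda_{j+1}$ for all $j$.

Conversely, assume these inequalities and fill $\lambda$ as just described. The number of entries in the first row that are at least $j$ is
$$\ell_j=b+\sum_{i\ge j}(\mu_i-\lambda_{i+1})=\lambda_j+\sum_{i<j}(\lambda_i-\mu_i).$$
The rows below the first one give a lattice word, and in the first row all the letters $j+1$ are read before the letters $j$. Hence the reading word lies in $\cW(\mu,b)$ if and only if $\mu_{j+1}\le\lambda_{j+1}$ for all $j\ge1$. The second row has $\lambda_{j+1}$ entries that are at least $j$. Hence the columns decrease strictly if and only if $\ell_{j+1}\ge\lambda_{j+1}$, that is, $\sum_{i\le j}(\lambda_i-\mu_i)\ge0$, for all $j\ge1$. Together, these conditions say that $\mu\prec\lambda$.

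Finally, by (R3), deleting the letters smaller than $j$ from $u$ deletes them from $P(u)$. So (R2) gives $L_j(u)=\ell_j$.
\end{proof}

\section{$k\dots21$-avoiding involutions}\label{sec:main}

From now on $n\ge1$ and $k\ge3$. We write $\cS_n$ for the symmetric group and $\cI_n$ for its set of involutions. Their subsets $\cS_n(k\dots21)$ and $\cI_n(k\dots21)$ consist of the elements with no decreasing subsequence of length $k$. For a permutation $\pi$, let $\Des(\pi)=\{i:\pi(i)>\pi(i+1)\}$, let $\maj(\pi)$ be the sum of the elements of $\Des(\pi)$, and let $\fp(\pi)$ be the number of fixed points.

The usual Robinson-Schensted correspondence identifies $\cI_n$ with the set of standard Young tableaux with $n$ cells, and it preserves descent sets. Let $\sh(\pi)$ be the shape of the tableau of $\pi$. Then $\pi$ avoids $k\dots21$ if and only if $\sh(\pi)$ has at most $k-1$ rows (see~\cite[Sections~7.13 and~7.23]{EC2}). By Lemma~\ref{lem:pieri}, for each partition $\mu$ with $|\mu|\le n$ we get a bijection
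\begin{equation}\label{eq:rho}
\rho_\mu:\{\pi\in\cI_n:\mu\prec\sh(\pi)\}\longrightarrow\cW(\mu,n-|\mu|),\qquad \Des(\pi)=\Asc(\rho_\mu(\pi)),
\end{equation}
which sends $\pi$ to the word whose recording tableau is the tableau of $\pi$.

\subsection{Hooks of a plane partition}\label{sec:hooks}

A \emph{column-strict plane partition} is a filling $T$ of a Young diagram with positive integers, decreasing weakly along rows and strictly down columns. All plane partitions in this paper are column-strict. We write $|T|$ for the sum of the entries and $\col(T)$ for the number of columns. Let $\cC$ be the set of these plane partitions, including the empty one, and let $\cC_r$ be the set of those with at most $r$ rows. Thus $\cC_1$ is the set of ordinary partitions.

List the cells of $T$ as $c_1,\dots,c_m$ in decreasing order of their entries, breaking ties from left to right. Let $t_i$ be the entry of $c_i$ and let $w_i$ be the index of its row. We call $w=w_1\dots w_m$ the \emph{row word} of $T$. For $1\le i<m$, put $\chi_i=1$ if $w_i<w_{i+1}$, and $\chi_i=0$ otherwise.

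For each $i$, the cells $c_1,\dots,c_i$ form a Young diagram, so $w$ is a lattice word. If $t_i=t_{i+1}$, then $c_{i+1}$ is to the right of $c_i$ and cannot be lower, so $\chi_i=0$. Therefore the \emph{gaps}
$$g_i=t_i-t_{i+1}-\chi_i\quad(1\le i<m),\qquad g_m=t_m-1$$
are nonnegative. Conversely, any lattice word $w$ of length $m$ and any nonnegative integers $g_1,\dots,g_m$ come from a unique $T\in\cC$, obtained by appending $t_i$ to row $w_i$ for $i=1,\dots,m$. Its columns decrease strictly because $w$ has an ascent between any cell and the cell beneath it. This is the usual standardization from the theory of $P$-partitions~\cite{Sta72}.

For nonempty $T$, define $\partial T$ by replacing the entry of $c_i$ with
$$t'_i=t_{i+1}-1+\chi_i\quad(1\le i<m),\qquad t'_m=0,$$
and discarding the zeros. In words, \emph{each cell receives the entry of the next cell, decreased by one unless the next cell lies in a lower row}. The definitions give
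\begin{equation}\label{eq:diff}
t'_i-t'_{i+1}=g_{i+1}+\chi_i\quad(1\le i<m),\qquad t_i-t'_i=g_i+1\quad(1\le i\le m).
\end{equation}
By the first identity, $\partial T$ is a plane partition whose list of cells is $c_1,\dots,c_p$ for some $p<m$. By the second one, if we view $T$ as a pile of cubes, then $\partial T$ is obtained by removing at least one cube from each cell. We call the set of removed cubes the \emph{hook} of $T$. Its size is
$$h(T)=|T|-|\partial T|=m+\arm(T),\qquad\text{where}\quad \arm(T)=g_1+\dots+g_m=t_1-1-|\Asc(w)|.$$
We set $h(\emptyset)=\arm(\emptyset)=0$. If $d$ is the least integer with $\partial^dT=\emptyset$, the \emph{hook decomposition} of $T$ is
$$\hd(T)=\{h(T),h(\partial T),\dots,h(\partial^{d-1}T)\}.$$
These $d$ numbers add up to $|T|$, and the proof of Lemma~\ref{lem:psi} will show that they decrease strictly. Figure~\ref{fig:hooks} gives an example.

If $T$ has a single row, then $\partial$ deletes the largest part and subtracts one from the others. In this case $\hd(T)$ is the set of diagonal hook lengths of the partition $T$, which is the hook decomposition of~\cite{BBES}. If $T$ has a single column, then $\hd(T)$ is its set of entries.

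\begin{figure}[htb]
$$\begin{array}{l|ccccccc}
 &\begin{matrix}5&3&2\\3&1\end{matrix}&\stackrel{\partial}{\longmapsto}&\begin{matrix}3&1&1\\2\end{matrix}&\stackrel{\partial}{\longmapsto}&2&\stackrel{\partial}{\longmapsto}&\emptyset\\[3mm]\hline
\text{row word}&12112&&1211&&1\\
\arm&2&&1&&1\\
h&7&&5&&2
\end{array}$$
\caption{A plane partition $T$ with $|T|=14$ and $\hd(T)=\{2,5,7\}$.}\label{fig:hooks}
\end{figure}

It remains to say when $T$ fits in a box. If a cell $c$ belongs to $\partial^iT$ but not to $\partial^{i+1}T$, put $\arm(c)=\arm(\partial^iT)$. A \emph{chain} is a nonempty sequence of cells of $T$ with weakly decreasing entries, each cell being strictly to the right of and weakly above the previous one. The \emph{reach} of a chain is its number of cells plus the arm of its first cell. Let $R_j(T)$ be the greatest reach of a chain contained in rows $j,j+1,\dots$, or $0$ if these rows are empty. Define the \emph{height} of $T$ by
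$$\hgt(T)=\max\{\arm(T)+1,\ R_2(T)\}.$$
We say that $T$ \emph{fits in an $a\times b$ box} if $\col(T)\le a$ and $\hgt(T)\le b$. When $T$ has a single row, $\col(T)$ is its number of parts and $\hgt(T)$ is its largest part, so this is the usual notion. Finally, let $\cB_n$ be the set of those $T\in\cC$ that fit in a box of dimensions
$$\left\lfloor\frac{n-e}{2}\right\rfloor\times\left\lceil\frac{n-e}{2}\right\rceil,$$
where $e$ is the number of cells of $T$ below its first row.

For the plane partition in Figure~\ref{fig:hooks}, the cell containing $1$ has arm $2$ and the other cells have arm $1$. One finds $R_1(T)=4$, $R_2(T)=\hgt(T)=\col(T)=3$ and $e=2$, so $T\in\cB_n$ exactly when $n\ge8$.

\subsection{Major index and descent set}\label{sec:maj}

We can now state our main result.

\begin{theorem}\label{thm:main}
There is a bijection $\Phi:\cI_n\to\cB_n$ such that $\Des(\pi)=\hd(\Phi(\pi))$ for all $\pi$, and which restricts, for every $k\ge3$, to a bijection
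$$\cI_n(k\dots21)\longrightarrow\cB_n\cap\cC_{k-2}.$$
In particular,
$$\sum_{\pi\in\cI_n(k\dots21)}q^{\maj(\pi)}=\sum_{T\in\cB_n\cap\,\cC_{k-2}}q^{|T|}.$$
\end{theorem}

Since $\cB_n\cap\cC_1$ is the set of partitions inside a $\lfloor n/2\rfloor\times\lceil n/2\rceil$ box, the case $k=3$ gives~\cite[Theorems~3.3 and~3.4]{BBES}. For $n=k=4$, the set $\cB_4\cap\cC_2$ consists of the six partitions inside a $2\times2$ box and the three columns $\begin{smallmatrix}2\\1\end{smallmatrix}$, $\begin{smallmatrix}3\\1\end{smallmatrix}$, $\begin{smallmatrix}3\\2\end{smallmatrix}$. These columns correspond to $3214$, $4231$ and $1432$.

We will deduce Theorem~\ref{thm:main} from the following statement, which allows an arbitrary box and recovers the whole shape of the involution.

\begin{theorem}\label{thm:box}
Let $a\ge0$ and $b\ge1$, let $\nu$ be a partition, and let $n=a+b+|\nu|$. There is a bijection $\pi\mapsto T$ between
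\begin{itemize}
\item the involutions $\pi\in\cI_n$ whose shape $\lambda$ satisfies $(\lambda_3,\lambda_4,\dots)=\nu$ and $\lambda_2\le\min\{a,b\}$, and
\item the plane partitions $T$ that fit in an $a\times b$ box and whose rows below the first have shape $\nu$.
\end{itemize}
It satisfies $\Des(\pi)=\hd(T)$ and
\begin{equation}\label{eq:lambda2}
\lambda_2=\col(T)-\max\{0,R_1(T)-b\}.
\end{equation}
\end{theorem}

For $\nu=\emptyset$, these are the $321$-avoiding involutions with at least $|b-a|$ fixed points, and we recover the refinement in~\cite{BBES2}.

The bijection is the composition shown in Figure~\ref{fig:scheme}. Its last step is given by the next lemma. Let $\cV$ be the set of words, including the empty one, that do not end in $\infty$ and whose finite part is a lattice word.

\begin{figure}[htb]
$$\begin{array}{ccccccc}
\pi&\stackrel{\rho_\mu}{\longmapsto}&u=v\,\infty^s1^r&\longmapsto&v&\stackrel{\psi^{-1}}{\longmapsto}&T\\[1mm]
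\Des(\pi)&=&\Asc(u)&=&\Asc(v\,\infty)&=&\hd(T)
\end{array}$$
\caption{The steps in the proof of Theorem~\ref{thm:box}.}\label{fig:scheme}
\end{figure}

\begin{lemma}\label{lem:psi}
There is a bijection $\psi:\cC\to\cV$ with the following properties.
\begin{enumerate}
\item[(a)] The word $\psi(T)$ has length $h(T)$, and its finite part is the row word $w$ of $T$. It has $\arm(T)$ letters $\infty$, of which exactly $\arm(c_i)$ precede $w_i$.
\item[(b)] $\hd(T)=\Asc(\psi(T)\,\infty)$.
\item[(c)] $L_j(\psi(T)\,\infty^s)=\max\{\arm(T)+s,\ R_j(T)\}$ for all $j\ge1$ and $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC(w,\beta)$ be the set of plane partitions with row word $w$ and arm $\beta$. Let $\cV(w,\beta)$ be the set of words in $\cV$ with finite part $w$ and with $\beta$ letters $\infty$. We construct bijections $\psi:\cC(w,\beta)\to\cV(w,\beta)$ by induction on the length $m$ of $w$. For $m=0$, both sets are empty unless $\beta=0$, and we send the empty plane partition to the empty word.

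Fix a lattice word $w$ of length $m\ge1$ and an integer $\beta\ge0$. Call a pair $(p,\gamma)$ \emph{allowed} if $0\le p<m$, if $w_{p+1}\ge\dots\ge w_m$, and if
$$p=\gamma=0\qquad\text{or}\qquad p\ge1\ \text{ and }\ 0\le\gamma\le\beta-1+\chi_p.$$
We claim that there are bijections
\begin{equation}\label{eq:rec}
\cC(w,\beta)\longrightarrow\bigsqcup_{(p,\gamma)}\cC(w_1\dots w_p,\gamma),\qquad
\cV(w,\beta)\longrightarrow\bigsqcup_{(p,\gamma)}\cV(w_1\dots w_p,\gamma),
\end{equation}
where both unions are over the allowed pairs. The first map is $\partial$, and the second one deletes the longest weakly decreasing suffix.

For the first map, identify $T\in\cC(w,\beta)$ with its gaps $(g_1,\dots,g_m)$, which are arbitrary nonnegative integers with sum $\beta$. By~\eqref{eq:diff}, the number $p$ of cells of $\partial T$ is the largest $i$ with $1\le i<m$ and $g_{i+1}+\chi_i>0$, or $0$ if there is no such $i$. Thus $w_{p+1}\ge\dots\ge w_m$ and $g_{p+2}=\dots=g_m=0$. The case $p=0$ occurs exactly when $w$ is weakly decreasing and the gaps are $(\beta,0,\dots,0)$. If $p\ge1$, then by~\eqref{eq:diff} the gaps of $\partial T$ are
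$$(g_2,\dots,g_p,\ g_{p+1}+\chi_p-1).$$
Their sum is $\gamma=\beta-1+\chi_p-g_1$, so $(p,\gamma)$ is allowed. Conversely, if $(p,\gamma)$ is allowed and $p\ge1$, then the element of $\cC(w_1\dots w_p,\gamma)$ with gaps $(g'_1,\dots,g'_p)$ has exactly one preimage, namely the one with gaps
$$(\beta-1+\chi_p-\gamma,\ g'_1,\dots,g'_{p-1},\ g'_p+1-\chi_p,\ 0,\dots,0).$$

For the second map, splitting off the longest weakly decreasing suffix of $v\in\cV(w,\beta)$ gives
$$v=v'\,\infty^{\beta-\gamma}\,w_{p+1}\dots w_m,$$
with $p<m$, $\gamma\le\beta$ and $w_{p+1}\ge\dots\ge w_m$. The word $v'$ is empty or ends at an ascent of $v$, so it lies in $\cV(w_1\dots w_p,\gamma)$. Conversely, take any concatenation of this form with $v'\in\cV(w_1\dots w_p,\gamma)$. The displayed suffix is the longest weakly decreasing one if and only if $v'$ is empty, or $\gamma<\beta$, or $\chi_p=1$. This says that $(p,\gamma)$ is allowed, and the claim is proved.

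By~\eqref{eq:rec} and induction, the rule
\begin{equation}\label{eq:psi}
\psi(T)=\psi(\partial T)\,\infty^{\arm(T)-\arm(\partial T)}\,w_{p+1}\dots w_m,
\end{equation}
where $p$ is the number of cells of $\partial T$, defines a bijection $\cC(w,\beta)\to\cV(w,\beta)$.

The cells $c_{p+1},\dots,c_m$ have arm equal to $\arm(T)$, so (a) follows from~\eqref{eq:psi} by induction. Since $\psi(\partial T)$ is obtained from $\psi(T)$ by deleting its longest weakly decreasing suffix, we have $h(\partial T)<h(T)$ and
$$\Asc(\psi(T)\,\infty)=\Asc(\psi(\partial T)\,\infty)\cup\{h(T)\},$$
which gives (b).

For (c), note that $c_{i'}$ can follow $c_i$ in a chain if and only if $i<i'$ and $w_i\ge w_{i'}$. These conditions are necessary by the way the cells are listed. They are sufficient because the diagram $\{c_1,\dots,c_i\}$ contains every cell weakly above and weakly to the left of $c_i$. So chains correspond to nonempty weakly decreasing subsequences of $w$. A weakly decreasing subsequence of $\psi(T)\,\infty^s$ either uses only the letter $\infty$, of which there are $\arm(T)+s$ copies, or consists of some letters $\infty$ followed by a chain. By (a), the number of letters $\infty$ available before a chain is the arm of its first cell.
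\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
If $\nu_1>a$, both sets are empty. Otherwise let $\mu=(a,\nu_1,\nu_2,\dots)$. A partition $\lambda\vdash n$ with $(\lambda_3,\lambda_4,\dots)=\nu$ has $\lambda_1+\lambda_2=a+b$, so it satisfies $\lambda_2\le\min\{a,b\}$ if and only if $\lambda_1\ge a\ge\lambda_2$. The involutions in the statement are therefore those with $\mu\prec\lambda$ and $\lambda_{i+1}=\mu_i$ for all $i\ge2$. Since the summands in~\eqref{eq:L} are nonnegative, $\rho_\mu$ maps them bijectively onto
$$U=\{u\in\cW(\mu,b):L_2(u)=b\}.$$

In a word $u\in U$, only letters $1$ can follow the last $\infty$, as otherwise $L_2(u)>b$. Hence $u$ can be written in a unique way as
$$u=\psi(T)\,\infty^s\,1^r,\qquad T\in\cC,\quad s\ge1,\quad r\ge0.$$
By Lemma~\ref{lem:psi}(a), a word of this form belongs to $\cW(\mu,b)$ if and only if the rows of $T$ below the first have shape $\nu$, $r=a-\col(T)$ and $s=b-\arm(T)$. In that case $L_2(u)=\max\{b,R_2(T)\}$ by Lemma~\ref{lem:psi}(c). So $u\mapsto T$ is a bijection from $U$ to the set of plane partitions whose rows below the first have shape $\nu$ and which satisfy
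$$\col(T)\le a,\qquad\arm(T)+1\le b,\qquad R_2(T)\le b.$$
These inequalities say that $T$ fits in an $a\times b$ box.

By~\eqref{eq:rho} and Lemma~\ref{lem:psi}(b), we have $\Des(\pi)=\Asc(u)=\Asc(\psi(T)\,\infty)=\hd(T)$. Finally, (R2) and Lemma~\ref{lem:psi}(c) give
$$\lambda_1=L_1(u)=a-\col(T)+\max\{b,R_1(T)\}.$$
Subtracting this from $a+b$ yields~\eqref{eq:lambda2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each partition $\nu$ with $|\nu|<n$, apply Theorem~\ref{thm:box} with $a=\lfloor(n-|\nu|)/2\rfloor$ and $b=\lceil(n-|\nu|)/2\rceil$. The condition $\lambda_2\le\min\{a,b\}$ then holds automatically. As $\nu$ varies, the domains of these bijections partition $\cI_n$ and their images partition $\cB_n$. Let $\Phi$ be their union. The involution $\pi$ avoids $k\dots21$ if and only if $\nu$ has at most $k-3$ parts, which happens if and only if $\Phi(\pi)$ has at most $k-2$ rows.
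\end{proof}

As an example, take $\pi=16348275\in\cI_8(4321)$, which has descent set $\{2,5,7\}$ and shape $(4,2,2)$. Here $a=b=3$ and $\mu=(3,2)$, and the bijection goes as follows:
$$16348275\ \longmapsto\ \begin{matrix}1&2&4&5\\3&7\\6&8\end{matrix}\ \longmapsto\ \infty\,1\mid2\,1\,1\mid\infty\,2\mid\infty\ \longmapsto\ \begin{matrix}5&3&2\\3&1\end{matrix}\ .$$
The bars mark the ascents of the word, and the result is the plane partition in Figure~\ref{fig:hooks}.

\subsection{Fixed points}\label{sec:fp}

A different choice of $\mu$ in~\eqref{eq:rho} gives a second bijection, whose image is described without chains. Let $m(T)$ be the number of cells of $T$, and let $\odd(T)$ be its number of columns of odd length. Let $\cF_n$ be the set of those $T\in\cC$ for which
$$h(T)+\odd(T)\le n,$$
where equality is permitted only if the highest row containing the smallest entry of $T$ meets a column of odd length.

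\begin{theorem}\label{thm:fp}
There is a bijection $\pi\mapsto T$ from $\cI_n$ to $\cF_n$ such that
$$\Des(\pi)=\hd(T),\qquad\fp(\pi)=n-m(T)-\odd(T),$$
and such that the following hold for every $r\ge1$.
\begin{enumerate}
\item[(a)] The involution $\pi$ avoids $(2r+2)\dots21$ if and only if $T$ has at most $2r$ rows.
\item[(b)] The involution $\pi$ avoids $(2r+1)\dots21$ if and only if either $T$ has fewer than $2r$ rows, or it has exactly $2r$ rows and the first cell of its last row has arm $n-m(T)-\odd(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $\lambda$ there is exactly one $\mu\prec\lambda$ whose columns all have even length, namely $\mu=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$. So the maps $\rho_\mu$ combine into a bijection $\pi\mapsto u$ from $\cI_n$ to the union of the sets $\cW(\mu,n-|\mu|)$ over the partitions $\mu$ with even columns. The number of letters $\infty$ in $u$ is $\lambda_1-\lambda_2+\lambda_3-\cdots$, which is the number of odd columns of $\lambda=\sh(\pi)$. By a theorem of Sch\"utzenberger (see~\cite[Exercise~7.28(a)]{EC2}), this number equals $\fp(\pi)$.

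Write $u=\psi(T)\,\infty^s\,x$, where $\infty^sx$ is the longest weakly decreasing suffix of $u$ and the letters of $x$ are finite. Then $\Des(\pi)=\Asc(u)=\hd(T)$ by Lemma~\ref{lem:psi}(b). Let $\kappa$ be the shape of $T$ and let $w=w_1\dots w_m$ be its row word. For a weakly decreasing word $x$, the word $wx$ is a lattice word if and only if $x$ lists the rows of the cells of a horizontal strip added to $\kappa$. The only horizontal strip that makes all columns even has one cell at the foot of each odd column. Hence $T$ determines $x$, which has one letter $c+1$ for each odd column of length $c$. It also determines $s=n-h(T)-\odd(T)$. This shows that $u\mapsto T$ is injective and that $u$ has $n-m(T)-\odd(T)$ letters $\infty$.

A given $T$ lies in the image if and only if $s\ge0$ and $\infty^sx$ is the longest weakly decreasing suffix of $\psi(T)\,\infty^sx$. This always holds when $s\ge1$. When $s=0$, the plane partition is nonempty, and the condition says that $x$ has a letter greater than $w_m$. Equivalently, some odd column has length at least $w_m$. Since $w_m$ is the highest row containing the smallest entry, the image is $\cF_n$.

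Part (a) holds because $\lambda_{2r+2}=\mu_{2r+2}$, and the number of rows of $\mu$ is that of $T$ rounded up to an even number. For (b), we may assume by (a) that $T$ has at most $2r$ rows, so that the finite letters of $u$ are at most $2r$. By (R2), the shape $\lambda$ has more than $2r$ rows if and only if $u$ contains the subsequence $1\,2\dots(2r)\,\infty$. By the lattice condition, this happens if and only if some letter $2r$ precedes some letter $\infty$. No letter of $x$ does so. The first letter $2r$ of $w$, if there is one, corresponds to the first cell of row $2r$. By Lemma~\ref{lem:psi}(a), it precedes no $\infty$ exactly when the arm of this cell equals the number of letters $\infty$ in $u$.
\end{proof}

For instance, descent sets on $\cI_n(4321)$ are distributed as hook decompositions on the plane partitions with at most two rows and $h(T)+\odd(T)\le n$, where equality is permitted only if the smallest entry occurs in the first row.

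\section{Consequences}\label{sec:consequences}

\subsection{Ascent sets on $12\dots k$-avoiding involutions}

As in~\cite[Section~4.1]{BBES}, which follows Strehl~\cite{Strehl}, we pass to increasing patterns by transposing the tableau of an involution. This operation exchanges ascents with descents. It also maps the set $\cI_n(12\dots k)$ of involutions with no increasing subsequence of length $k$ onto $\cI_n(k\dots21)$. Composing it with $\Phi$ gives the following.

\begin{corollary}
There is a bijection $\pi\mapsto T$ from $\cI_n(12\dots k)$ to $\cB_n\cap\cC_{k-2}$ such that $\Asc(\pi)=\hd(T)$.
\end{corollary}

\subsection{Large $n$}\label{sec:large}

To let $n$ grow, it is convenient to treat one shape at a time. Put $\omega(T)=m(T)+R_1(T)$.

\begin{corollary}\label{cor:shape}
There is a bijection $\pi\mapsto T$ from $\cI_n$ to $\{T\in\cC:\omega(T)\le n\}$ such that $\Des(\pi)=\hd(T)$ and the shape of $T$ is $\sh(\pi)$ with its first row removed.
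\end{corollary}

\begin{proof}
Fix $\lambda\vdash n$ and apply Theorem~\ref{thm:box} with $a=\lambda_2$, $b=\lambda_1$ and $\nu=(\lambda_3,\lambda_4,\dots)$. By~\eqref{eq:lambda2}, the involutions of shape exactly $\lambda$ correspond to those $T$ in the image with $\col(T)=a$ and $R_1(T)\le b$. These two conditions already imply that $T$ fits in the box, since $R_1(T)\ge R_2(T)$ and, for nonempty $T$, the chain formed by the last cell has reach $\arm(T)+1$. So we obtain all the plane partitions of shape $(\lambda_2,\lambda_3,\dots)$ with $\omega(T)\le n$.

It remains to see that every $T$ with $\omega(T)\le n$ arises from some $\lambda$. The first row of a nonempty $T$ is a chain, so $n-m(T)\ge R_1(T)\ge\col(T)$. Hence placing a row of length $n-m(T)$ above the shape of $T$ gives a partition of $n$.
\end{proof}

It is observed in~\cite[Section~4.2]{BBES} that the number of $321$-avoiding involutions with descent set $\{i_1<\dots<i_d\}$ does not depend on $n$ once $n\ge2(i_d-d+1)$. We can now give the exact threshold for every $k$. A \emph{block} of a set of integers is a maximal subset of consecutive elements. Each block of the descent set of a $k\dots21$-avoiding permutation has at most $k-2$ elements.

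\begin{theorem}\label{thm:stable}
Let $S=\{i_1<\dots<i_d\}$ be a nonempty set of positive integers whose blocks have at most $k-2$ elements. Let $c$ be the number of blocks that have exactly $k-2$ elements and do not contain $i_d$. Then
$$|\{\pi\in\cI_n(k\dots21):\Des(\pi)=S\}|\le|\{T\in\cC_{k-2}:\hd(T)=S\}|,$$
with equality if and only if $n\ge2i_d-d+1-c$.
\end{theorem}

\begin{proof}
The set on the right is finite. By Corollary~\ref{cor:shape}, it suffices to show that the maximum of $\omega$ on this set is $2i_d-d+1-c$. By Lemma~\ref{lem:psi}, its elements correspond to the words $v=\psi(T)\in\cV$ of length $i_d$, in the letters $1,\dots,k-2,\infty$, with ascent set $S\setminus\{i_d\}$.

Such a word splits into $i_d-d+1$ maximal strictly increasing factors, whose lengths are determined by $S$. Exactly $c$ of them have length $k-1$, and the others, including the last one, are shorter. A weakly decreasing subsequence meets each factor at most once, so $R_1(T)\le L_1(v)\le i_d-d+1$. A factor of length $k-1$ must contain $\infty$, so $m(T)\le i_d-c$. Thus $\omega(T)\le2i_d-d+1-c$.

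To attain this bound, take each factor of length $\ell\le k-2$ to be $12\dots\ell$, and each factor of length $k-1$ to be $12\dots(k-2)\,\infty$. The resulting word lies in $\cV$ and has the required ascents. Its plane partition satisfies $m(T)=i_d-c$ and $R_1(T)\ge\col(T)=i_d-d+1$.
\end{proof}

For $k=3$ we have $c=d-1$, and the threshold is the bound from~\cite{BBES}. For large $k$ it is $2\max S-|S|+1$. To our knowledge, this last value is due to Hersh and Sundaram~\cite{HS}, in the setting of the rank-selected homology of the Boolean lattice.

Since $R_1(T)\le L_1(\psi(T))\le h(T)$ and $m(T)\le h(T)$, we always have $\omega(T)\le2|T|$. So Corollary~\ref{cor:shape} also gives a bijective proof of the following count, which by itself could be derived from the $q$-hook length formula.

\begin{corollary}
For $n\ge2N$, the number of $\pi\in\cI_n(k\dots21)$ with $\maj(\pi)=N$ equals the number of column-strict plane partitions of $N$ with at most $k-2$ rows.
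\end{corollary}

\section{Descent sets on $k\dots21$-avoiding permutations}\label{sec:perms}

Because Corollary~\ref{cor:shape} keeps track of the shape, it also gives a description by hooks for arbitrary permutations, which records the descent set of the inverse as well.

\begin{corollary}
There is a bijection $\pi\mapsto(T,T')$ from $\cS_n(k\dots21)$ to the set of pairs of elements of $\cC_{k-2}$ that have the same shape and satisfy $\omega(T)\le n$ and $\omega(T')\le n$, such that
$$\Des(\pi)=\hd(T),\qquad\Des(\pi^{-1})=\hd(T').$$
\end{corollary}

\begin{proof}
The Robinson-Schensted correspondence maps $\cS_n(k\dots21)$ bijectively to the pairs $(P,Q)$ of standard Young tableaux of a common shape with $n$ cells and at most $k-1$ rows. It satisfies $\Des(\pi)=\Des(Q)$ and $\Des(\pi^{-1})=\Des(P)$. Apply Corollary~\ref{cor:shape} to the involutions whose tableaux are $Q$ and $P$.
\end{proof}

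The statistics $\hgt$ and $\omega$ are computed by removing the hooks one at a time. We leave open the problem of reading them directly from the entries of $T$, as one can do for the condition in Theorem~\ref{thm:fp}(a).

\begin{thebibliography}{99}

\bibitem{BBES} M. Barnabei, F. Bonetti, S. Elizalde and M. Silimbani, Descent sets on $321$-avoiding involutions and hook decompositions of partitions, \emph{J. Combin. Theory Ser. A} 128 (2014), 132--148.

\bibitem{BBES2} M. Barnabei, F. Bonetti, S. Elizalde and M. Silimbani, Two descent statistics over $321$-avoiding centrosymmetric involutions, \emph{Electron. J. Combin.} 23 (2016), \#P1.35.

\bibitem{BCS} M. Barnabei, N. Castronuovo and M. Silimbani, Involutions avoiding $4321$ and another pattern of length four, arXiv:2609.39952.

\bibitem{BJN} R. Biagioli, F. Jouhet and P. Nadeau, Combinatorics of fully commutative involutions in classical Coxeter groups, \emph{Discrete Math.} 338 (2015), 2242--2259.

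\bibitem{Cas} N. Castronuovo, Joint statistics on vexillary involutions and des-Wilf classification of involutions avoiding a pattern of length four, arXiv:2611.30791.

\bibitem{CES} S. Corteel, S. Elizalde and C. Savage, Partitions with constrained ranks and lattice paths, arXiv:2211.08933.

\bibitem{CL} S. Corteel and J. Lovejoy, Overpartitions, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1623--1635.

\bibitem{CM} S. Corteel and O. Mallet, Overpartitions, lattice paths, and Rogers-Ramanujan identities, \emph{J. Combin. Theory Ser. A} 114 (2007), 1407--1437.

\bibitem{Dahl} S. Dahlberg, Permutation statistics and pattern avoidance in involutions, arXiv:1709.08252.

\bibitem{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{GG} A. M. Garsia and I. Gessel, Permutation statistics and partitions, \emph{Adv. Math.} 31 (1979), 288--305.

\bibitem{Gou} I. P. Goulden, A bijective proof of Stanley's shuffling theorem, \emph{Trans. Amer. Math. Soc.} 288 (1985), 147--160.

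\bibitem{HS} P. Hersh and S. Sundaram, Stability and ribbon bases for the rank-selected homology of geometric lattices, preprint.

\bibitem{JZ} K. Q. Ji and D. T. X. Zhang, Some refinements of Stanley's shuffle theorem, arXiv:2203.13543.

\bibitem{Nov} M. Novick, A bijective proof of a major index theorem of Garsia and Gessel, \emph{Electron. J. Combin.} 17 (2010), \#R64.

\bibitem{SagSav} B. E. Sagan and C. D. Savage, Mahonian pairs, \emph{J. Combin. Theory Ser. A} 119 (2012), 526--545.

\bibitem{SS} R. Simion and F. W. Schmidt, Restricted permutations, \emph{European J. Combin.} 6 (1985), 383--406.

\bibitem{Sta72} R. P. Stanley, Ordered structures and partitions, \emph{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{EC2} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem{Strehl} V. Strehl, Symmetric Eulerian distributions for involutions, \emph{S\'em. Lothar. Combin.} 1 (1981).

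\end{thebibliography}

\end{document}
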